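\documentclass[12pt,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Real-time dynamics of the negative coupling O(N) model:\\ a sharp stability threshold and evolution through infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At large N, the four-dimensional O(N) model has an interacting continuum limit whose coupling is negative in the UV. The evidence that this limit is sensible concerns states at or near equilibrium, which do not explore the unbounded part of the potential. In this work, I study homogeneous states arbitrarily far from equilibrium, with the cutoff removed. I prove that the evolution is well posed, and that the vacuum of mass $m$ is nonlinearly stable until an energy density $Nm^4/(128\pi^2)$ has been supplied. This threshold is sharp: beyond it, the effective mass can diverge in finite time. However, once the driving has stopped, every such singularity is a double pole $-2/(t-T)^2$ of the mass squared, with no logarithmic corrections from the running coupling. The evolution has a unique continuation through the pole, which conserves the energy and an infinite family of other charges. The undriven large N dynamics is therefore defined for all times, without a cutoff and without any new parameter.
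\end{abstract}

\maketitle

A marble released on an upside-down quartic bowl reaches infinity in a finite time. A theory built on such a potential has to say what happens next. In quantum mechanics, an answer is provided by analytic continuation \cite{BB}. In field theory the question is harder, because a runaway sweeps through all momentum scales and the coupling changes with the scale.

The question matters because negative coupling, first proposed by Symanzik \cite{Sym}, is excluded by assumption in the no-go theorems for asymptotic freedom and for interacting scalars in four dimensions \cite{CG,ADC}. Romatschke \cite{Rom} pointed out that the large N limit of the O(N) model falls into this gap. Its running coupling $\lambda_R=4\pi^2/\ln(\Lambda^2/\bar\mu^2)$ is negative above the Landau pole $\Lambda$. Nevertheless, its vacuum of mass $m=\sqrt e\,\Lambda$ \cite{AKS,Linde} has a finite free energy, pole mass and cross section, and he proposed to judge the theory by such observables. Related work treats thermodynamics and phase diagrams \cite{Rom22,Weller,Rom26}. These quantities do not test the objection of Bardeen and Moshe \cite{BM}, who found that the vacuum is only metastable and concluded that the renormalized theory is inconsistent.

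Here I follow the runaway itself, at leading order in large N and for homogeneous states. The two findings, stated precisely as Theorems 1 and 2 below, are the following.

\textbf{Without driving, the only singularities of the continuum evolution are isolated double poles. The evolution continues through each of them in a unique way, and so it exists for all times.}

\textbf{The energy density needed to drive the vacuum into such a pole is exactly $Nm^4/(128\pi^2)$.}

The real-time large N equations are standard. They are usually solved with a cutoff below the Landau pole, or at scales far below it \cite{Cooper,Baacke}; see Ref.~\cite{BVHM} for a Yukawa model evolved past its Landau pole. Their integrability is also known \cite{Popov,GSD}. In particular, Ref.~\cite{GSD} uses lattice versions of the functions $A$ and $D$ below, at positive coupling, where no singularity occurs. With finitely many modes the equations form the Garnier system, whose B\"acklund transformations are given in Ref.~\cite{HKR}. I also borrow the inversion of a logarithmic kernel from semiclassical gravity \cite{MPS}, trace formulas and the motion of zeros from inverse spectral theory \cite{GS,Dub}, and the potential well argument from nonlinear wave equations \cite{PS}. The new step is to show that the integrable structure survives renormalization with a negative coupling, and that it then controls the singularities.

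\section{Explicit Calculations}

\subsection*{A toy model in 1d}

This subsection is motivation only. In the potential $-x^4/2$, the zero energy trajectory is $x=1/(T-t)$. The formula still makes sense for $t>T$: the marble returns from the other side with its energy unchanged.

Two effects threaten this picture in field theory. The first is the running coupling. For the potential $-x^4/(2\ln x)$ at large $x$, energy conservation gives
\be
x\simeq\frac{\sqrt{-\ln(T-t)}}{T-t}\,,
\ee
so the pole becomes a branch point. The second is particle production. With $\tau=t-T$, a field mode with mass squared $-c/\tau^2$ behaves as $\tau^\gamma$, where $\gamma(\gamma-1)=c$, and is multivalued for generic $c$. The value $c=2$ is special. The modes are then
\be
u_k=\frac{e^{-ik\tau}}{\sqrt{2k}}\Big(1-\frac{i}{k\tau}\Big)\,,\qquad |u_k|^2=\frac1{2k}+\frac1{2k^3\tau^2}\,,
\ee
and have positive frequency on both sides of the pole. The momentum integral of the last term is logarithmic, which hints that the quantum fluctuations could compensate the running of the coupling. The rest of this work shows that they do.

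\subsection*{The O(N) model in 4d}

Consider the interaction $\frac\lambda N(\vec\phi^{\,2})^2$. At large N, a homogeneous, isotropic, O(N) invariant Gaussian state is described by an effective mass squared $\sigma(t)$ and mode functions $u_k(t)$ \cite{Cooper}, with
\be\label{mode}
\ddot u_k+(k^2+\sigma)u_k=0\,,\qquad {\rm Im}\,(u_k\dot{\bar u}_k)=n_k+\tfrac12\,,\qquad y_k\equiv|u_k|^2\,.
\ee
The constants $n_k\ge0$ vanish for a pure state. Write $\int_k=\int d^3k/(2\pi)^3$. With a cutoff $K$, self-consistency requires
\be
\sigma=4\lambda_K\Big[\int_{k<K}\Big(y_k-\frac1{2k}\Big)-J\Big]\,.
\ee
The subtraction removes the quadratic divergence. The source $J(t)$ shifts $\vec\phi^{\,2}$ in the interaction and is used to drive the system.

I use units $m=1$, and set $\omega=\sqrt{k^2+1}$ and $q=\sigma-1$. Requiring that the vacuum $\sigma=1$, $y_k=1/(2\omega)$ be a solution gives
\be
-\frac1{4\lambda_K}=\frac1{16\pi^2}+\int_{k<K}\frac1{4\omega^3}+o(1)=\frac{\ln 2K-\frac12}{8\pi^2}+o(1)\,.
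\ee
This is the negative coupling $\lambda_R$ at $\bar\mu=2K/e$. For $K\to\infty$ the gap equation becomes
\be\label{gap}
Q\equiv\frac{q}{16\pi^2}+\int_k\Big[y_k-\frac1{2\omega}+\frac q{4\omega^3}\Big]=J\,.
\ee
I take (\ref{mode}) and (\ref{gap}) as the definition of the large N continuum dynamics.

A solution on an open time interval is called \emph{regular} if $\sigma$ is real and smooth, $k|u_k|^2$ and $k|\dot u_k|^2$ are bounded for bounded $k$, $n_k$ decreases faster than any power, and
\be\label{uv}
y_k=\frac1{2\omega}-\frac q{4\omega^3}+O(k^{-5})\,,\qquad k\to\infty\,.
\ee
The estimate (\ref{uv}) is required for every time derivative as well, locally uniformly in $t$. It is the usual adiabatic condition that the state has no excitations at infinite momentum.

With $h_k=\frac12|\dot u_k|^2+\frac12(k^2+\sigma)y_k$, the energy density per component is
\be\label{energy}
E=\frac{2q^2-1}{128\pi^2}+\int_k\Big[h_k-\frac\omega2-\frac q{4\omega}+\frac{q^2}{16\omega^3}\Big]\,,\qquad \dot E=\frac12\dot\sigma Q\,.
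\ee
For real $W=\sqrt{k^2+\sigma}$, the Wronskian in (\ref{mode}) gives
\be\label{exc}
h_k-\frac W2=\frac{\dot y_k^2+4n_k(n_k+1)+(1-2Wy_k)^2}{8y_k}\ge0\,,
\ee
which also shows that $E$ converges. Let $V(\sigma)$ be the continuous function obtained from (\ref{energy}) by replacing $h_k$ with $\frac12{\rm Re}\,W$. Then
\be\label{well}
E\ge V(\sigma)=\frac{\sigma^2}{64\pi^2}\Big(\ln\sigma-\frac12\Big)\qquad\text{for }\sigma\ge0\,.
\ee
This is the effective potential of Ref.~\cite{Rom}. Its two saddles have $V(1)=-1/(128\pi^2)$ and $V(0)=0$.

I will also need a smeared equal-time correlator, the limit of $\frac1{2\lambda_K}+\int_{k<K}\frac{y_k}{k^2-z}$:
\be\label{Adef}
A(t,z)=-\frac1{8\pi^2}+\int_k\Big[\frac{y_k(t)}{k^2-z}-\frac1{2\omega^3}\Big]\,,\qquad z\in\mathbb C\setminus[0,\infty)\,.
\ee

\medskip
\noindent\textbf{Theorem 1.} \emph{Every regular solution with $J=0$ extends to all real $t$, apart from a possibly empty set of pole times whose mutual distances are bounded below. Between pole times it is a regular solution with $J=0$. Near a pole time $T$, with $\tau=t-T$, the functions}
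\be\label{pole}
\sigma+\frac2{\tau^2}\,,\qquad \tau u_k\,,\qquad \tau^2A(t,z)\quad(z<0)
\ee
\emph{are smooth across $\tau=0$. The extension with these properties is unique. The quantities $E$, $n_k$ and $D(z)$, defined in (\ref{Ddef}), have the same values before and after each pole.}

\medskip
\noindent\textbf{Theorem 2.} \emph{(a) Start in the vacuum and apply a smooth source vanishing for $t\le0$. If $E(t)<0$ as long as the solution exists, then it is regular for all times, with $0<\sigma<\sqrt e$ and $V(\sigma(t))\le E(t)$.}

\emph{(b) A regular solution with $J=0$, $E<0$ and $\sigma<0$ at one time has infinitely many poles.}

\emph{(c) For every $\delta>0$ there is a smooth source of finite duration that takes the vacuum to a solution as in (b), with $E(t)<\delta$ throughout.}
\medskip

The vacuum has $E=V(1)$, so the threshold $E=0$ corresponds to a supplied energy density $Nm^4/(128\pi^2)$. The proofs rest on three lemmas.

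\subsection*{Evolution without a cutoff}

Products of two solutions of $\ddot f+(z+\sigma)f=0$ span the solutions of
\be\label{third}
{\cal T}_zF\equiv\dddot F+4(z+\sigma)\dot F+2\dot\sigma F=0\,.
\ee
Let $u_k=|u_k|e^{i\theta}$ obey (\ref{mode}) and (\ref{uv}). Any real solution of (\ref{third}) at $z=k^2$ can be written as
\be\label{osc}
F=y_k\,[\,p+r\cos(2\theta+\theta_0)\,]\,,
\ee
with constants $p$, $\theta_0$ and $r\ge0$. We have $d/d\theta=-y_k(n_k+\frac12)^{-1}\partial_t$. At large $k$, the functions $ky_k$ and $1/(ky_k)$ are bounded, as are their time derivatives. Differentiating $F/y_k$ with respect to $\theta$, $j$ and $j+1$ times, therefore gives at any fixed time
\be\label{rbound}
r\le C_j\,k^{1-j}\sum_{i=0}^{j+1}|\partial_t^iF|\,,\qquad j\ge1\,.
\ee

Now suppose that $\sigma$ is smooth and equals 1 for $t\le0$. Let $v_k$ be the mode equal to $e^{-i\omega t}/\sqrt{2\omega}$ there. I use two standard WKB facts \cite{Olver}. First, the expansion in $1/k$ holds to all orders, so $|v_k|^2$ obeys (\ref{uv}). Second, if $k^2+\sigma\ge c\,\omega^2$ up to time $t$, with $c>0$, and $I=\int_0^t(|\ddot\sigma|+\dot\sigma^2)\le I_0$, then
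\be\label{wkb}
\Big||v_k|^2-\frac1{2\sqrt{k^2+\sigma}}\Big|\le C(c,I_0)\,\frac{I}{\omega^{4}}\,.
\ee

Write $u_k=\alpha_kv_k+\beta_k\bar v_k$, so that $|\alpha_k|^2-|\beta_k|^2=1+2n_k$. Apply (\ref{rbound}) to $F=|u_k|^2$, with $v_k$ as the reference mode. Here $r=2|\alpha_k\beta_k|$, so (\ref{uv}) on any interval forces $\beta_k$ to decrease faster than any power. Conversely, such a decrease implies (\ref{uv}) for as long as $\sigma$ is smooth.

\medskip
\noindent\textbf{Lemma 1.} \emph{For smooth $J$, a regular solution has a unique maximal regular extension. If it ends at a finite time $T$, then $\sigma$ is unbounded as $t\to T$.}

\medskip
\noindent\emph{Proof.} Alter $\sigma$ before some time in the given interval so that it equals 1 in the distant past. Continue the modes backwards, and redefine $J$ there as the resulting $Q$. After a shift of $t$ we may thus assume $q=0$ for $t\le0$, with fixed $\alpha_k,\beta_k$ as above.

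Iterate
\be
v_k(t)=\frac{e^{-i\omega t}}{\sqrt{2\omega}}-\int_0^tdt'\,\frac{\sin\omega(t-t')}{\omega}\,q(t')v_k(t')\,.
\ee
The term of order $q^j$ in $|v_k|^2$ is bounded by $(2\int_0^t|q|)^j/(2\,j!\,\omega^{j+1})$, which is integrable over $k$ for $j\ge3$. The second order term is
\be
\int_{0<t_2<t_1<t}dt_1dt_2\,q(t_1)q(t_2)\,\frac{\cos2\omega(t_1-t_2)-\cos2\omega(t-t_2)}{2\omega^3}\,.
\ee
The integral $\int_{k<K}\omega^{-3}\cos2\omega t$ converges as $K\to\infty$ and is $O(1+|\ln t|)$ uniformly in $K$. So this term has a locally integrable kernel. The first order term is $-\int_0^t dt'\,q(t')\sin 2\omega(t-t')/(2\omega^2)$. It combines with the counterterms to give
\be\label{split}
Q=\frac{L(\partial_t^2)\,q}{16\pi^2}+R[q]+S[q]\,.
\ee
Here $R$ collects the orders $j\ge2$, $S=\int_k(|u_k|^2-|v_k|^2)$, and $L$ acts on Laplace transforms as multiplication by
\be
L(s^2)=1+\int_4^\infty d\nu\,b(\nu)\Big[\frac1\nu-\frac1{\nu+s^2}\Big]\,,\qquad b(\nu)=\sqrt{1-4/\nu}\,.
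\ee
By the estimates above and the decay of $\beta_k$ and $n_k$, both $R$ and $S$ are entire functionals of continuous $q$. On bounded sets, changing $q$ by $\Delta q$ changes them at time $t$ by at most $C\int_0^t|\Delta q|$.

It remains to invert $L$. The imaginary part of $L$ has the sign of ${\rm Im}\,s^2$, and on the real axis $L$ increases from $L(-4)=-1$ to $+\infty$. So it has exactly one zero, $s^2=-m_2^2$, which is the bound state of Refs.~\cite{AKS,Rom}. Since $L$ grows logarithmically, Cauchy's formula gives
\be
\frac1{L(s^2)}=\frac{c_0}{s^2+m_2^2}+\int_4^\infty\frac{\rho(\nu)\,d\nu}{s^2+\nu}\,,\qquad \rho=\frac{b}{\big(b\ln\frac{1+b}{1-b}-1\big)^2+\pi^2b^2}\,.
\ee
We have $\rho(4)=0$, and at large $\nu$ we have $\rho\simeq1/\ln^2\nu$ and $\rho'=O(1/(\nu\ln^3\nu))$. An integration by parts shows that $1/L$ is the Laplace transform of
\be
G(t)=c_0\frac{\sin m_2t}{m_2}-\frac2t\int_4^\infty d\nu\,\rho'(\nu)\,(1-\cos\sqrt\nu\,t)\,.
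\ee
This kernel is locally integrable, because $\int|\rho'|\ln\nu\,d\nu<\infty$. The gap equation is thus equivalent to the Volterra equation
\be\label{volt}
q=16\pi^2\,G*\big(J-R[q]-S[q]\big)\,,
\ee
in which the bracket vanishes for $t\le0$. The contraction principle gives a unique continuous solution, which can be extended for as long as it stays bounded. The length of each extension step and the modulus of continuity of $q$ depend on $J$ only through a bound on $|J|$.

Finally, $q$ is smooth. The shifted function $q(t+\epsilon)$ solves (\ref{volt}), started at $t=-1$, with $J(t)$ replaced by $J(t+\epsilon)$ and $\alpha_k\bar\beta_k$ by $\alpha_k\bar\beta_ke^{-2i\omega\epsilon}$. This equation is smooth in $(\epsilon,q)$, since $\beta_k$ decreases rapidly. Its derivative in $q$ is the identity minus a Volterra operator, and is invertible. By the implicit function theorem, $q(t+\epsilon)$ is smooth in $\epsilon$. \hfill$\square$

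\subsection*{Conserved quantities}

Since ${\cal T}_zy_k=-4(k^2-z)\dot y_k$, the definitions (\ref{gap}) and (\ref{Adef}) give
\be
{\cal T}_zA=-\frac{\dot\sigma}{4\pi^2}-\int_k\Big[4\dot y_k+\frac{\dot\sigma}{\omega^3}\Big]=-4\dot Q\,.
\ee
For $J=0$, therefore, $A(t,z)$ is a product $f_1f_2$ of two possibly complex solutions of $\ddot f+(z+\sigma)f=0$, and
\be\label{Ddef}
D(z)\equiv\frac12A\ddot A-\frac14\dot A^2+(z+\sigma)A^2=-\frac14(\dot f_1f_2-f_1\dot f_2)^2
\ee
is independent of time. For $z<0$ with $D(z)<0$, the two factors can be chosen real.

In the vacuum, $A$ equals $A_{\rm vac}(z)=-L(-4z-4)/(8\pi^2)$. For any regular solution, (\ref{uv}) gives as $z\to-\infty$
\be\label{asy}
A_{\rm vac}=-\frac{\ln|z|}{8\pi^2}+O(1)\,,\qquad A-A_{\rm vac}=-\frac{q\ln|z|}{16\pi^2|z|}+O(|z|^{-1})\,.
\ee
The second relation may be differentiated in time, so $D(z)\simeq z\ln^2|z|/(64\pi^4)$.

On the negative axis, $A$ increases strictly from $-\infty$. Define
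\be
z_0(t)=\sup\{z<0:\ A(t,z)<0\}\le0\,.
\ee
This is a continuous function of $t$, and a simple zero of $A$ whenever it is negative. In the vacuum it marks the bound state, $z_0=m_2^2/4-1$. The next lemma says that this single variable governs any runaway. I write $X\asymp Y$ if $X/Y$ lies between two positive constants.

\medskip
\noindent\textbf{Lemma 2.} \emph{Fix a regular solution with $J=0$. There is an $a\ge1$ such that $D(z)<0$ for $z\le-a^2$ and such that all regular solutions with $J=0$ and the same $D$ and $n_k$ satisfy}
\begin{align}
|\sigma(t)-2z_0(t)|&\le C\,,\label{tr1}\\
\frac{A(t,z)}{z-z_0(t)}&\asymp\frac{\ln(1+|z|)}{|z|}&&\text{\emph{for} }z\le-1\,,\label{tr2}\\
|\dot z_0|&\asymp|z_0|^{3/2}&&\text{\emph{when} }z_0\le-a^2\,.\label{tr3}
\end{align}
\emph{The constants are the same for all these solutions and all times.}

\medskip
\noindent\emph{Proof.} The function $A(t,\cdot)$ maps the upper half plane into itself. It therefore has the exponential representation (see Ref.~\cite{GS})
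\be\label{exprep}
\ln A(t,z)={\rm const}+\int_{-\infty}^\infty d\nu\,\xi(t,\nu)\Big[\frac1{\nu-z}-\frac\nu{1+\nu^2}\Big]\,,
\ee
with $\pi\xi=\arg A(t,\nu+i0)\in[0,\pi]$. Here $\xi=1$ for $\nu<z_0$ and $\xi=0$ for $z_0<\nu<0$. I first show that $\xi$ is almost frozen for $\nu=k^2>0$.

For almost every $k$, the boundary value is $A=P_k+iky_k/(4\pi)$, where $P_k$ is a real solution of (\ref{third}). By (\ref{osc}) and (\ref{Ddef}),
\begin{align}
A(t,k^2+i0)&=y_k\Big[p+r\cos(2\theta+\theta_0)+\frac{ik}{4\pi}\Big]\,,\\
D(k^2+i0)&=\big(n_k+\tfrac12\big)^2\Big[\Big(p+\frac{ik}{4\pi}\Big)^2-r^2\Big]\,.
\end{align}
The second line determines $p$ and $r$ from $D$ and $n_k$. The first line then confines $\xi$, for all the solutions and times considered, to one fixed interval of length at most $\min(1,8r/k)$.

This length is integrable in $\nu$. Indeed, (\ref{rbound}) with $j=4$ gives $r/k\le C\nu^{-2}\sum_{i\le5}|\partial_t^iP_k|$ at large $\nu$, at one fixed time. The vacuum part of $P_k$ is $O(\ln\nu)$. The rest is the Hilbert transform in $\nu$ of $k(y_k-\frac1{2\omega})/(4\pi)$. By (\ref{uv}), this function and its time derivatives lie in $L^2(d\nu)$, and hence so do their Hilbert transforms.

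Let a star denote the fixed solution at a fixed time, and put $\Delta\xi=\xi-\xi_*$. We have shown that $\int_0^\infty|\Delta\xi|\,d\nu\le C$. Subtracting two copies of (\ref{exprep}) gives
\be\label{ratio}
\frac{A(t,z)}{A_*(z)}=\frac{z-z_0(t)}{z-z_{0*}}\,\exp\int_0^\infty\frac{\Delta\xi\,d\nu}{\nu-z}\,.
\ee
There is no constant prefactor, because by (\ref{asy}) the left side is $1+(\sigma-\sigma_*)/(2|z|)+o(1/|z|)$ as $z\to-\infty$. Comparing the $1/|z|$ terms yields the trace formula
\be
\frac{\sigma-\sigma_*}{2}=z_0-z_{0*}+\int_0^\infty\Delta\xi\,d\nu\,,
\ee
which proves (\ref{tr1}). The function $A_*(z)/(z-z_{0*})$ is positive and continuous for $z\le-1$, so (\ref{ratio}) and (\ref{asy}) prove (\ref{tr2}).

At the zero, (\ref{Ddef}) gives $|\dot A|=2\sqrt{-D(z_0)}$. Hence $|\dot z_0|=2\sqrt{-D(z_0)}/\partial_zA(t,z_0)$. Choose $a$ so that $-D(z)\asymp|z|\ln^2(1+|z|)$ for $z\le-a^2$. Then (\ref{tr3}) follows from (\ref{tr2}) at $z=z_0$. \hfill$\square$

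\subsection*{A symmetry of the gap equation}

Let $a>0$, and let $\psi$ be a real solution of $\ddot\psi+(\sigma-a^2)\psi=0$ without zeros on some interval. Put $w=\dot\psi/\psi$, so that $\dot w+w^2=a^2-\sigma$. The Darboux transformation is
\be\label{darb}
\tilde\sigma=\sigma+2\dot w\,,\qquad \tilde u_k=\frac{\dot u_k-wu_k}{\sqrt{k^2+a^2}}\,.
\ee
Direct differentiation shows that $f\mapsto\dot f-wf$ maps solutions of $\ddot f+(z+\sigma)f=0$ to solutions with $\tilde\sigma$, and multiplies Wronskians by $z+a^2$. The function $\chi=1/\psi$ solves the transformed equation at $z=-a^2$. Transforming again with $\chi$ returns $(\sigma,-u_k)$. In general (\ref{darb}) violates the gap equation, but for the right choice of $\psi$ it does not.

\medskip
\noindent\textbf{Lemma 3.} \emph{Take a regular solution with $J=0$, and suppose that $A(t,-a^2)$ is $\psi$ times a real solution of the same equation. Then (\ref{darb}) is a regular solution with $J=0$ and the same $n_k$, $D$ and $E$. If $A(t,z)=f_1f_2$, then}
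\be\label{Atilde}
(z+a^2)\tilde A(t,z)=(\dot f_1-wf_1)(\dot f_2-wf_2)\,.
\ee
\emph{Moreover, $\tilde A(t,-a^2)$ is $\chi$ times a real solution of the transformed equation.}

\medskip
\noindent\emph{Proof.} The Wronskian in (\ref{mode}) is unchanged. Using $|\dot u_k|^2=\frac12\ddot y_k+(k^2+\sigma)y_k$, one finds
\be\label{ytilde}
\tilde y_k-y_k=\frac{\partial_t\big(\frac12\dot y_k-wy_k\big)}{k^2+a^2}\,.
\ee
At large $k$ this is $-\dot w/(2\omega^3)+O(k^{-5})$, so (\ref{uv}) is preserved. Inserting (\ref{ytilde}) in (\ref{gap}) gives
\be\label{Qtilde}
\tilde Q-Q=\partial_t\Big[\frac12\dot A-wA\Big]_{z=-a^2}=\frac12\,\partial_t\Big[\psi^2\,\partial_t\frac{A(t,-a^2)}{\psi^2}\Big]\,.
\ee
The right side vanishes precisely when $A(t,-a^2)/\psi=\psi\,(c_1+c_2\int dt\,\psi^{-2})$, that is, when $A/\psi$ is again a solution. Hence $\tilde Q=0$. Applying (\ref{Qtilde}) to the inverse transformation proves the last claim of the lemma.

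Next divide (\ref{ytilde}) by $k^2-z$, use partial fractions and integrate over $k$. Since (\ref{Qtilde}) vanishes, the result is
\be\label{Atilde2}
(z+a^2)\tilde A=\tfrac12\ddot A-w\dot A+(z+\sigma+w^2)A\,.
\ee
This is (\ref{Atilde}), and $\tilde D=D$ follows from (\ref{Ddef}).

For the energy, put $\Omega=\sqrt{k^2+a^2}$. We have $\dot u_k=\Omega\tilde u_k+wu_k$ and $\dot{\tilde u}_k=-\Omega u_k-w\tilde u_k$, with $\sigma=a^2-w^2-\dot w$ and $\tilde\sigma=a^2-w^2+\dot w$. These give $\tilde h_k-h_k=\frac12\dot w\,(y_k+\tilde y_k)$. Inserting this in (\ref{energy}) gives $\tilde E-E=\frac12\dot w\,(Q+\tilde Q)=0$. \hfill$\square$

\medskip
Lemma 3 already yields an exact solution with a pole. The massless saddle $\sigma=0$, $u_k=e^{-ikt}/\sqrt{2k}$ has $A=[1-\ln(-4z)]/(8\pi^2)$. This vanishes at $z=-\kappa^2$ with $\kappa=\sqrt e/2$, so any $\psi$ is allowed for $a=\kappa$. The choice $\psi=\sinh\kappa t$ gives, up to the sign of $u_k$,
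\be\label{exact}
\sigma=-\frac{2\kappa^2}{\sinh^2\kappa t}\,,\qquad u_k=\frac{(ik+\kappa\coth\kappa t)\,e^{-ikt}}{\sqrt{2k(k^2+\kappa^2)}}\,,\qquad E=0\,.
\ee
The system leaves the massless saddle, passes through infinity at $t=0$, and comes back without having produced any particles. The choice $\psi=\cosh\kappa t$ gives $\sigma=2\kappa^2/\cosh^2\kappa t$, which instead crosses the well around the vacuum and returns.

\subsection*{Evolution through infinity}

I now prove Theorem 1. The idea is that a singular solution is the Darboux transform of one that stays regular. By time reversal it suffices to consider the future.

\emph{Approach to the singularity.} Suppose that the maximal regular solution ends at $T<\infty$. By Lemma 1 and (\ref{tr1}), $z_0$ is unbounded below as $t\to T$. By (\ref{tr3}), it cannot reverse direction while $z_0\le-a^2$. So it decreases to $-\infty$, and integrating (\ref{tr3}) gives $|z_0|\asymp(T-t)^{-2}$. Then (\ref{tr2}) gives $A(t,z)\asymp(T-t)^{-2}$ for each fixed $z\le-1$.

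Since $D<0$ at $z=-a^2$ and at $z=-4a^2$, there are real factorizations
\be
A(t,-a^2)=\psi\,\psi_2\,,\qquad A(t,-4a^2)=f_1f_2\,,
\ee
with all four factors positive near $T$. In each pair, the logarithm of the ratio of the factors has time derivative $\pm2\sqrt{-D}/A$, which is bounded. Hence each factor is $\asymp(T-t)^{-1}$.

\emph{The transformed solution is bounded.} Apply Lemma 3 with this $\psi$. The functions $X_i=\dot\psi f_i-\psi\dot f_i$ obey $\dot X_i=-3a^2\psi f_i$. The right side is not integrable up to $T$, so both $X_1$ and $X_2$ tend to $-\infty$. By (\ref{Atilde}),
\be
\tilde A(t,-4a^2)=-\frac{X_1X_2}{3a^2\psi^2}<0
\ee
near $T$. Thus $\tilde z_0\ge-4a^2$, and $\tilde\sigma$ is bounded by (\ref{tr1}). By Lemma 1, the transformed solution extends regularly beyond $T$.

\emph{Transforming back.} The function $\chi=1/\psi$ solves $\ddot\chi+(\tilde\sigma-a^2)\chi=0$, so it also extends smoothly. It vanishes at $T$, and the zero is necessarily simple. The factorization of $\tilde A(t,-a^2)$ through $\chi$ persists beyond $T$, because both sides solve (\ref{third}). Lemma 3 with $\chi$ therefore defines, on both sides of $T$, the regular solution
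\be\label{back}
\sigma=\tilde\sigma+2\,\partial_t^2\ln|\chi|\,,\qquad u_k=-\frac{\dot{\tilde u}_k-(\dot\chi/\chi)\,\tilde u_k}{\sqrt{k^2+a^2}}\,.
\ee
For $t<T$ it is the original one. For $t>T$ it has $J=0$ and the same $n_k$, $D$ and $E$. Since $\chi/\tau$ is smooth and nonzero, (\ref{back}) and (\ref{Atilde2}) give the smoothness claimed in (\ref{pole}). The value $z=-a^2$ is included by analyticity in $z$.

\emph{Uniqueness.} Take any continuation satisfying (\ref{pole}). By (\ref{Ddef}), $\tau^6D(z)$ is smooth across $T$, so the constant $D(z)$ is the same on both sides. For $t<T$ we have $w=(\frac12\dot A+c)/A$ at $z=-a^2$, with a constant $c$ such that $c^2=-D(-a^2)$. Define $w$ by the same formula for $t>T$, where it is again the logarithmic derivative of a factor of $A$. Since $\tau^2A(t,-a^2)$ is smooth and positive at $T$, the function $\tau w$ is smooth, with value $-1$ at $T$.

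Now transform with this $w$ on both sides. Then $\tau^2\tilde\sigma$ and $\tau^2\tilde u_k$ are smooth across $T$. As $\tilde\sigma$ and $\tilde u_k$ are bounded for $t<T$, they are themselves smooth across $T$. Condition (\ref{uv}) propagates because $\tilde\sigma$ is smooth. So the transform is a regular solution across $T$, and by Lemma 1 it is the one constructed above. For $t>T$, $-w$ is the logarithmic derivative of a solution of the equation for $\chi$. This solution vanishes at $T$ because $w$ is unbounded, so it is proportional to $\chi$. The continuation is therefore (\ref{back}).

\emph{Poles do not accumulate.} Between two poles, $z_0$ comes in from $-\infty$ and returns there. It can turn around only above $-a^2$. By (\ref{tr3}) this takes a time of at least a constant times $\int_{a^2}^\infty x^{-3/2}dx$. The constant is the same for all intervals, since $D$ and $n_k$ are. Repeating the construction thus covers all times, and Theorem 1 is proved. \hfill$\square$

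\subsection*{The stability threshold}

It remains to prove Theorem 2.

(a) We have $V(0)=V(\sqrt e)=0$. By (\ref{well}), a solution with $E<0$ that starts at $\sigma=1$ cannot reach either value. So $\sigma$ is bounded, and Lemma 1 gives regularity for all times.

(b) By (\ref{well}), $\sigma$ cannot reach zero, so it stays negative. Suppose that there is no pole after a time $t_1$. Then $z_0(t)\ge\min(z_0(t_1),-a^2)$, since otherwise $z_0$ would be decreasing somewhere below $-a^2$ and would reach $-\infty$ in finite time by (\ref{tr3}). So by (\ref{tr2}),
\be
Y\equiv\int_{k<1}y_k\le6\,\big[A(t,-1)-A(t,-2)\big]
\ee
is bounded for $t\ge t_1$.

For $-1\le\sigma<0$, use (\ref{exc}) when $k^2\ge|\sigma|$, and $h_k\ge\sigma y_k/2$ otherwise. This gives $E\ge V(\sigma)+\sigma Y/2$. The right side tends to zero with $\sigma$, while $E<0$. Hence $\sigma\le-c$ for all $t\ge t_1$, with some $0<c\le1$. For $k^2<c/2$, the bound $|\dot u_k|^2\ge1/(4y_k)$ now gives
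\be\label{convex}
\ddot y_k=2|\dot u_k|^2-2(k^2+\sigma)y_k\ge\frac1{2y_k}+c\,y_k\ge\sqrt{2c}\,.
\ee
So $Y$ is unbounded, a contradiction. A pole therefore occurs. Just after it we again have $\sigma<0$ and the same $E$, so the argument repeats.

(c) Any smooth history $\sigma(t)$ that starts in the vacuum is produced by the source $J=Q$, computed from the modes $v_k$. Fix $0<\varsigma\le1/8$, and prescribe a smooth nonincreasing history in four stages:
\begin{enumerate}
\item Lower $\sigma$ from 1 to $\varsigma$ over a long time $1/\eta$.
\item Lower it to $-\varsigma$ in unit time.
\item Hold it fixed for a long time.
\item Lower it to $-2\varsigma$ in unit time.
\end{enumerate}
Use rescaled copies of one fixed profile for the three descents.

In stage 1, (\ref{wkb}) applies to all $k$ with $I=O(\eta)$. Hence $Q=2V'(\sigma)+O(\eta)$ and $E=V(\sigma)+O(\eta)$, which is negative if $\eta$ is small enough for the given $\varsigma$. In the later stages, (\ref{wkb}) applies to $k\ge1$ with $c=3/8$ and bounded $I$. It gives
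\be
Q\ge Y-C\,,
\ee
with $C$ independent of $\varsigma$, $\eta$ and the holding time.

Now use $\dot E=\frac12\dot\sigma Q$ with $\dot\sigma\le0$. Stage 2 raises $E$ by at most $C\varsigma$, and we choose $\varsigma$ so that this is less than $\delta/2$. In stage 3, $E$ is constant. By (\ref{convex}), a long enough hold makes $Y$ as large as we like throughout stage 4. Then $E$ decreases in stage 4, and it is negative at the final time $t_1$.

Finally, extend $J$ past $t_1$ by holding $\sigma$ fixed, and switch this source off smoothly over $[t_1,t_1+\epsilon]$. The modified source is bounded, and has bounded variation, uniformly in $\epsilon$. By the proof of Lemma 1, the solution exists on this interval for small $\epsilon$, and $\sup|\sigma-\sigma(t_1)|\to0$ there as $\epsilon\to0$. Therefore
\be
E(t)-E(t_1)=\frac12\big(\sigma(t)-\sigma(t_1)\big)J(t)-\frac12\int_{t_1}^t\big(\sigma-\sigma(t_1)\big)\dot J\,dt'
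\ee
also tends to zero. For small $\epsilon$ we end with $J=0$, $E<0$ and $\sigma<0$, and $E$ has stayed below $\delta$. \hfill$\square$

\section{Summary and Conclusions}

Ref.~\cite{Rom} argued from the free energy, the masses and the cross section that the large N O(N) model is a sensible continuum theory. I have extended this test to the full nonlinear evolution of homogeneous states. The difference between the free energies of the two saddles, $Ne^2\Lambda^4/(128\pi^2)$, turns out to be a sharp dynamical threshold. Below it, the effective mass and the mode functions of the driven vacuum stay finite for all times. Above it, the instability found in Ref.~\cite{BM} can appear already at leading order in large N, and observables can diverge in finite time.

That divergence does not end the evolution. It is a pole at isolated instants, and the system returns from infinity with all its charges intact and with no excitations at infinite momentum. The running coupling, which naively turns the pole into a branch point, does not obstruct the continuation.

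These results have definite limits. They concern the $N=\infty$ equations for homogeneous, isotropic, O(N) invariant Gaussian states, and the continuation applies to poles that occur while the source is off. Passing through a pole is a prescription, analogous to the analytic continuation used in quantum mechanics. I have shown that it is possible and unique, but I have not derived it from a theory at finite N. Tunneling at a rate exponentially small in N \cite{BM} is invisible at this order. Whether the continuation survives spatial inhomogeneities or $1/N$ corrections, where the integrable structure used here is not available, remains open.

\end{document}
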